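\documentclass[10pt]{iopart}

\usepackage{iopams}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\perm}{{\rm Perm}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\half}{{\textstyle\frac12}}

\newenvironment{proof}[1][Proof:]{\begin{trivlist}
\item[\hskip \labelsep {\bfseries #1}]}{\hfill$\square$\end{trivlist}}

\begin{document}

\title{Square-root growth of the loop series for the permanent of a non-negative matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Watanabe and Chertkov, the permanent of a non-negative $(N\times N)$ matrix equals its Belief Propagation (BP) estimate times $z_{LS}=\perm(\beta_i^j(1-\beta_i^j))/\prod_{i,j}(1-\beta_i^j)$, where $\beta$ is the doubly stochastic matrix of BP marginals. Schrijver's inequality says that $z_{LS}\geq1$. We prove that $z_{LS}\geq c\sqrt{B}/(\ln(3+B))^{C}$, where $B=\sum_{i,j}\beta_i^j(1-\beta_i^j)(1-2\beta_i^j)$ and $c,C>0$ are absolute constants. Nothing is assumed about the support of $\beta$ or the size of its entries. The exponent $1/2$ is optimal, and $B$ cannot be replaced by the Bethe entropy. The proof shows that exact monomer correlations are nearly harmonic for a non-backtracking walk whenever every vertex branches. Graph covers and a maximum principle then reduce arbitrary beliefs to this case.
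\end{abstract}

\section{Introduction}

The permanent of a non-negative matrix $P$ is the partition function $Z$ of weighted perfect matchings on $K_{N,N}$. Belief Propagation (BP) provides a cheap estimate $Z_{BP}$ of it, expressed through a doubly stochastic matrix of beliefs $\beta$. The Loop Series (LS) of \cite{CC} writes $Z/Z_{BP}$ as a finite sum with terms of both signs. Watanabe and Chertkov \cite{WC} summed this series. Their main theorem states that, at a non-integer solution of the BP equations,
\begin{equation}
Z/Z_{BP}=z_{LS}(\beta)\equiv\perm(\beta.*(1-\beta))\prod_{i,j}(1-\beta_i^j)^{-1}, \label{WC}
\end{equation}
where $.*$ is the element-wise product. The right side is again a permanent, so the identity does not tell how large the error of BP is.

The largest possible error is well understood. Anari and Rezaei \cite{AR} proved the sharp bound $Z/Z_{BP}\leq2^{N/2}$, and Dong and Jain \cite{DJ} found its sharp dependence on the girth. Deterministic algorithms with better guarantees than BP are also known \cite{Ana,NP,KLM}.

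In the other direction, Schrijver \cite{Sch} proved that $z_{LS}\geq1$, and Gurvits \cite{Gur11} deduced that $Z\geq Z_{BP}$ for every $P$. Other proofs use graph covers \cite{Csi,Lel} or stable polynomials \cite{AO}. For the matrix of ones the ratio is of order $\sqrt N$ \cite{Von}, and the same is true on average for random regular bipartite graphs \cite{SV}. The published lower bounds do not show such growth for sparse matrices, unless there is extra structure such as many short cycles \cite{Csi2}. For instance, on $d$-regular graphs the refinements in \cite{Voo,Gur08} gain a factor that depends only on $d$.

{\bf Our results.}
We show that square-root growth holds for every matrix, once its size is measured correctly.
(i) The correct size is the branching number
\begin{equation}
B(\beta)=\sum_{i,j}\beta_i^j(1-\beta_i^j)(1-2\beta_i^j). \label{B}
\end{equation}
Theorem \ref{main}, our main result, states that $z_{LS}\geq B^{1/2}$ up to a power of $\ln B$. It covers beliefs arbitrarily close to $0$ or $1$, which occur near the critical temperature of \cite{WC}, as well as boundary minima of the Bethe free energy.
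(ii) Examples in section \ref{sec:main} show that the exponent is optimal, and that $z_{LS}$ can stay bounded while the Bethe entropy diverges. We do not determine the best power of the logarithm.
(iii) Section \ref{sec:core} proves the bound when all degrees are at least three and no belief is very small.
(iv) Section \ref{sec:reduce} removes both assumptions. Remaining questions are listed in section \ref{sec:path}.

\section{Background (I): Bethe Free Energy and the Entropy Gap}\label{sec:one}

Throughout, $G$ is a finite bipartite multigraph with sides $L$ and $R$, and $c,C$ are positive absolute constants which may change from line to line. A fractional matching is a vector $p=(p_e)\geq0$ with $\mu_u\equiv1-\sum_{e\ni u}p_e\geq0$ at every vertex. It is perfect if all $\mu_u$ vanish. Since $G$ is bipartite, every such $p$ is the vector of edge marginals of a random matching. Let $H(p)$ be the largest entropy of a random matching with these marginals. The Bethe entropy and the entropy gap are
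\begin{equation*}
\fl S(p)=\sum_e\left[(1-p_e)\ln(1-p_e)-p_e\ln p_e\right]-\sum_u\mu_u\ln\mu_u,\qquad D(p)=H(p)-S(p).
\end{equation*}
These functions are continuous, and additive over connected components.

A doubly stochastic $\beta$ is a perfect fractional matching of $K_{N,N}$. Its Bethe free energy is ${\cal F}_{BP}\{\beta\}=-S(\beta)-\sum\beta_i^j\ln P_i^j$, and $\ln Z_{BP}=-\min{\cal F}_{BP}$. The Gibbs variational inequality gives
\begin{equation}
\ln\perm(P)\geq H(\beta)+\sum_{i,j}\beta_i^j\ln P_i^j=D(\beta)-{\cal F}_{BP}\{\beta\}. \label{Gibbs}
\end{equation}
Our task is therefore to bound $D$ from below.

The monomer-dimer model has weights $w_e>0$ and $x_u>0$. The weight of a matching is the product of $w_e$ over its edges and of $x_u$ over the uncovered vertices. When discussing this model we write $Z$ for its partition function and $Z_{ab\ldots}$ for the derivative in $x_a,x_b,\ldots$. The latter is the partition function with these vertices deleted, and it is zero if a vertex is repeated. Put $r_a=Z_a/Z$. The marginals are $\mu_a=x_ar_a$ and $p_e=w_eZ_{uv}/Z$ for $e=uv$. For $a\neq b$ we have the identity of Heilmann and Lieb \cite{HL},
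\begin{equation}
ZZ_{ab}-Z_aZ_b=\sum_{\Gamma}(-1)^{|\Gamma|+1}Z_{V(\Gamma)}^2\prod_{e\in\Gamma}w_e, \label{HL}
\end{equation}
where $\Gamma$ runs over the paths from $a$ to $b$ and $|\Gamma|$ is the number of edges.

Given $e=uv$, let primes refer to $G-e$, and define
\begin{equation}
1+\epsilon_e=\frac{Z'Z'_{uv}}{Z'_uZ'_v}=\frac{p_e(1-p_e)}{w_er_ur_v}. \label{eps}
\end{equation}
By (\ref{HL}), $\epsilon_e\geq0$. If all $\mu_u>0$, the law attaining $H(p)$ is a monomer-dimer measure on the support of $p$, with $x_u=1$ and $\partial H/\partial p_e=-\ln w_e$. Hence
\begin{equation}
\partial D/\partial p_e=\ln(1+\epsilon_e)\qquad(p_e>0). \label{dD}
\end{equation}
So $D$ is non-decreasing in every coordinate and $D\geq D(0)=0$. This is the inequality of Schrijver and Gurvits, in the form given in \cite{Lel}. The idea of integrating the correlation inequality $\epsilon_e\geq0$ appears in \cite{Csi2}.

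We define $B$ on any multigraph by summing (\ref{B}) over the edges. The following contraction is classical \cite{Voo,Sch}.

\begin{proposition}\label{contract}
Let $\beta$ be a perfect fractional matching, and let a vertex have exactly two edges, with distinct other ends. Deleting this vertex and identifying its two neighbours changes neither $D(\beta)$ nor $B(\beta)$.
\end{proposition}
\begin{proof}
The perfect matchings of the two graphs correspond bijectively, so $H$ is unchanged. The deleted edges have weights $t$ and $1-t$, and their contributions cancel in both $S$ and $B$.
\end{proof}

\section{Growth of the Loop Series}\label{sec:main}

Draw three independent samples from each row of $\beta$. Then $B(\beta)$ is the expected number of rows in which the three samples are distinct. Thus $0\leq B\leq N$, and $B=0$ exactly when every row has at most two non-zero entries.

\begin{theorem}\label{main}
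Every perfect fractional matching $\beta$ of a bipartite multigraph satisfies
\begin{equation*}
D(\beta)\geq\half\ln(3+B(\beta))-C\ln\ln(3+B(\beta))-C.
\end{equation*}
\end{theorem}

\begin{corollary}\label{cor}
For every non-negative $P$ and every doubly stochastic $\beta$,
\begin{equation*}
\perm(P)\geq\frac{c\sqrt{B(\beta)}}{(\ln(3+B(\beta)))^{C}}\,\exp(-{\cal F}_{BP}\{\beta\}).
\end{equation*}
The first factor on the right is a lower bound for $Z/Z_{BP}$ if $\beta$ minimizes ${\cal F}_{BP}$, and for $z_{LS}(\beta)$ if no entry of $\beta$ equals one.
\end{corollary}
\begin{proof}
Combine the theorem with (\ref{Gibbs}). For the last claim take $P=\beta.*(1-\beta)$, for which $\exp(-{\cal F}_{BP}\{\beta\})=\prod(1-\beta_i^j)$.
\end{proof}

\begin{example}{\rm
Let $P$ be the direct sum of an $n\times n$ matrix of ones, $n\geq3$, and an identity matrix. The beliefs in the first block equal $1/n$. Then $B=(n-1)(n-2)/n$ and $Z/Z_{BP}=n!\,n^{-n}(1-1/n)^{-n(n-1)}\leq\rme\sqrt n$. So the exponent $1/2$ is optimal throughout the range $1\leq B\leq N$.
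}\end{example}

\begin{example}{\rm
Arrange $N=n^2$ indices in $n$ cyclically ordered layers of size $n$. Put $\beta_i^i=1-1/n$, and $\beta_i^j=1/n^2$ if $j$ lies in the layer after that of $i$. A contributing permutation moves the same number $l$ of indices in every layer, so
\begin{equation*}
\fl z_{LS}=\sum_{l=0}^n\left[\frac{n!}{(n-l)!\,n^l}\Big(1-\frac1n\Big)^{n-l}\Big(1-\frac1{n^2}\Big)^{l-n^2}\right]^n\leq\sum_{l\geq0}\rme^{1+l-l(l-1)/2}<21.
\end{equation*}
The support is connected, all degrees are $n+1$, and $S(\beta)\geq n(\ln n-1)$. Hence neither large degrees nor large Bethe entropy force $z_{LS}$ to grow. Here $B\leq3$.
}\end{example}

\section{Background (II): Monomer Correlations}\label{sec:two}

In a monomer-dimer model put $\rho_{ab}=Z_{ab}/(Zr_ar_b)$ and $\rho_{buv}=Z_{buv}/(Zr_br_ur_v)$, and define
\begin{equation*}
\kappa(a,b)=|\rho_{ab}-1|,\qquad\kappa_3(b,u,v)=\rho_{buv}-\rho_{bu}-\rho_{bv}-\rho_{uv}+2.
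\end{equation*}
By (\ref{HL}), $\rho_{ab}=1+\kappa(a,b)$ for $a,b$ on opposite sides, and $\rho_{ab}=1-\kappa(a,b)$ on the same side. In the second case $\kappa(a,b)\leq1=\kappa(a,a)$.

A polynomial is stable if it has no zero with all variables in the open upper half-plane. We use three published facts.
\begin{itemize}
\item $Z\neq0$ when all $x_u$ have positive real part \cite{HL}.
\item A real multi-affine stable polynomial $q$ satisfies $\partial_1q\,\partial_2q\geq q\,\partial_1\partial_2q$ at all real points \cite{Bra}.
\item Let ${\cal T}$ be a linear operator on polynomials of degree at most $M$ in each variable $x_i$. If its symbol ${\cal T}[\prod_i(x_i+X_i)^M]$ is stable in $(x,X)$, then ${\cal T}$ maps stable polynomials to stable polynomials or to zero \cite{BB}.
\end{itemize}
The next proposition collects standard consequences of the first two.

\begin{proposition}\label{corr}
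(a) $\sum_b\mu_b\kappa(a,b)=1$ for every $a$.
(b) The kernel $\kappa$ is positive semidefinite on $L$.
(c) If $u\neq v$, then $\kappa_3(b,u,v)^2\leq4\kappa(b,u)\kappa(b,v)\kappa(u,v)$.
\end{proposition}
\begin{proof}
Let $X_u$ indicate that $u$ is uncovered if $u\in L$, and that it is covered if $u\in R$. Then $\sum_uX_u=|L|$ and ${\rm Cov}(X_a,X_b)=\mu_a{\bf 1}[a=b]-\mu_a\mu_b\kappa(a,b)$. This gives (a).

The polynomial $h(z)=\Ex\prod_uz_u^{X_u}$ has no zero with all variables in the right half-plane. It is homogeneous, hence stable, and $t\mapsto h({\bf 1}+t\zeta)$ is real-rooted for every real $\zeta$. The second derivative of its logarithm at $t=0$ is therefore non-positive. For $\zeta$ supported on $L$ this derivative equals $-\sum\zeta_a\zeta_b\mu_a\mu_b\kappa(a,b)$, which proves (b).

If $b\in\{u,v\}$, then (c) holds with equality. Otherwise number the three vertices $1,2,3$, and let $C_{ij}$ and $C_{123}$ be the central moments of their indicators. The polynomial
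\begin{equation*}
\fl q=\Ex\prod_{i=1}^3(z_i+X_i-\Ex X_i)=z_1z_2z_3+C_{23}z_1+C_{13}z_2+C_{12}z_3+C_{123}
\end{equation*}
is stable. Indeed, it arises from the real polynomial $h$ by setting the other variables to one, substituting $1+1/z_i$, clearing denominators and making real shifts. At $z_1=z_2=0$ we get $C_{13}C_{23}-C_{123}z_3-C_{12}z_3^2\geq0$ for all real $z_3$. Hence $C_{123}^2\leq4|C_{12}C_{13}C_{23}|$, and division by $(\mu_1\mu_2\mu_3)^2$ gives (c).
\end{proof}

\section{Lower Bound for Branching Graphs}\label{sec:core}

This section proves the following special case of theorem \ref{main}.

\begin{theorem}\label{core}
Let $G$ have $k$ vertices on each side, all of degree at least three. Let $M\geq3$ be an integer and $\beta$ a perfect fractional matching with all $\beta_e\geq1/M$. Then $D(\beta)\geq\half\ln k-C\ln(M\ln3k)$.
\end{theorem}

We shall show that, with $m$ expected monomers, the average of $\epsilon_e$ is at least about $1/m$. Lowering $p_e$ creates monomers at two vertices, so (\ref{dD}) gives a gain of $\int\rmd m/(2m)$.

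Put $\Lambda=M\lceil\ln3k\rceil$. We write $X\lesssim Y$ for $X\leq\Lambda^CY$, and $O^*(Y)$ for a quantity whose absolute value is $\lesssim Y$.

\subsection{Local identities}

Let $\delta$ be smaller than a sufficiently high fixed power of $1/\Lambda$. An edge of a monomer-dimer model is called $\delta$-regular if $p_e,1-p_e\geq1/(4M)$ and $\epsilon_e\leq\delta^2$. Put $y_e=p_e/(1-p_e)$. For a source vertex $b$ write $\phi_b(u)=\kappa(b,u)$. The flux along an edge $e=uv$ is
\begin{equation*}
\phi_b(u\to v)=\kappa'(b,v)\,r'_b/r_b\geq0,
\end{equation*}
where primes refer to $G-e$. Parallel edges have separate fluxes.

\begin{lemma}\label{harm}
Write $\phi=\phi_b$. If $e=uv$ is $\delta$-regular, then
\begin{eqnarray}
\phi(u)=(1+O^*(\delta))\left[p_e\phi(u\to v)+(1-p_e)\phi(v\to u)\right],\label{edge}\\
\phi(v)=y_e\phi(u)+(1-y_e)\phi(u\to v)+O^*(\delta\phi(u)),\label{step}\\
\phi(v)+\phi(u\to v)+\phi(v\to u)\lesssim\phi(u)\lesssim1.\label{Harnack}
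\end{eqnarray}
If all edges at $u$ are $\delta$-regular, then
\begin{equation}
(1+O^*(\delta))\,\phi(u)={\bf 1}[u=b]+\sum_{e=uv}p_e\phi(u\to v).\label{vertex}
\end{equation}
\end{lemma}
\begin{proof}
Let $\partial=r_b^{-1}\partial/\partial x_b$. Put $\sigma=1$ if $b$ is on the side of $u$, and $\sigma=-1$ otherwise. With $\alpha=\phi(v\to u)$ and $\gamma=\phi(u\to v)$, differentiation gives
\begin{equation*}
\fl\partial\ln r_u=-\sigma\phi(u),\quad\partial\ln r'_u=-\sigma\alpha,\quad\partial\ln r'_v=\sigma\gamma,\quad\partial\epsilon_e=\frac{r'_b}{r_b}\kappa_3'(b,u,v)-\sigma\epsilon_e(\gamma-\alpha).
\end{equation*}
Since $\kappa'(u,v)=\epsilon_e$, proposition \ref{corr}(c) yields
\begin{equation}
|\partial\epsilon_e|\leq2\delta(\alpha+\gamma).\label{deps}
\end{equation}
From $1/(1-p_e)=Z/Z'=1+w_er'_ur'_v(1+\epsilon_e)$ we then get
\begin{equation*}
\partial\ln(1-p_e)=-\sigma p_e(\gamma-\alpha)+O(\delta(\alpha+\gamma)).
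\end{equation*}
As $r_u=(1-p_e)r'_u$, this proves (\ref{edge}). Using (\ref{edge}) at both ends of $e$ gives (\ref{step}) and (\ref{Harnack}). For the last inequality note that one end is on the side of $b$, where $\phi\leq1$.

The last display and (\ref{edge}) also give $\partial p_e=\sigma p_e(\gamma-\phi(u))+O^*(\delta\phi(u))$. Applying $\partial$ to $x_ur_u+\sum_{e\ni u}p_e=1$ proves (\ref{vertex}).
\end{proof}

Near the source these errors exceed $\epsilon_e$, the quantity we want to detect. We therefore cut an edge and follow the correlation from its other end. For a directed edge $e=(u\to v)$, let $G^e$ be the model obtained by deleting $e$, adding $y_e/r'_u$ to $x_u$, and adding $y_e/r'_v$ to $x_v$. A superscript $e$ refers to this model. Put
\begin{equation*}
\psi_e(b)=\kappa^e(u,b)/(1-p_e).
\end{equation*}
For a directed edge $f$ of $G^e$, let $\psi_e(f)$ be the flux in $G^e$ with source $u$, also divided by $1-p_e$.

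\begin{lemma}\label{cut}
If $e=(u\to v)$ is $\delta$-regular, then for all other edges $f$ and all vertices $b$,
\begin{eqnarray}
p^e_f=p_f+O(\delta^2),\qquad r^e_b=(1+O^*(\delta))r_b,\label{same}\\
\psi_e(b)=\phi_b(v\to u)+O^*(\delta\kappa(u,b)),\qquad\psi_e(v)\leq(1-p_e)\epsilon_e.\label{psi}
\end{eqnarray}
\end{lemma}
\begin{proof}
Hold the two added monomer weights fixed, and let $U$ and $V$ be their products with $r'_u$ and $r'_v$. At the given weights $U=V=y_e$. For arbitrary weights,
\begin{equation*}
\fl Z^e=Z'\left[(1+U)(1+V)+\epsilon_eUV\right],\qquad Z^e_u=Z'_u\left[1+V+\epsilon_eV\right].
\end{equation*}
Let $\partial$ be any derivative in the weights of $G-e$, and put $\Delta=|\partial\epsilon_e|+\epsilon_e(|\partial\ln r'_u|+|\partial\ln r'_v|)$. Comparison with $Z/Z'=1+w_er'_ur'_v(1+\epsilon_e)$ gives, at the given weights,
\begin{equation*}
\partial\ln(Z^e/Z)=O(\Delta),\qquad\partial\ln r^e_u=(1-p_e)\,\partial\ln r'_u+O(\Delta).
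\end{equation*}

First take $\partial=w_f\partial/\partial w_f$. By (\ref{HL}), $\epsilon_e$ is a ratio of polynomials in $w_f$ with non-negative coefficients and degree at most two. Hence $\Delta\leq4\epsilon_e$, which proves the first claim.

Next take $\partial=r_b^{-1}\partial/\partial x_b$. Then $\Delta\lesssim\delta\kappa(u,b)\lesssim\delta$ by (\ref{deps}) and (\ref{Harnack}). Here $\partial\ln(Z^e/Z)=r^e_b/r_b-1$ and $|\partial\ln r^e_u|=\kappa^e(u,b)r^e_b/r_b$, which proves the next two claims. Finally, the formulas for $Z^e$ and $Z^e_u$ give $\kappa^e(u,v)=\epsilon_e/(1+y_e+\epsilon_ey_e)^2\leq(1-p_e)^2\epsilon_e$.
\end{proof}

\subsection{Choice of the monomer density}

We begin the proof of theorem \ref{core}. Set
\begin{equation*}
A=\Lambda^{c_1},\qquad T=\Lambda^{c_2},\qquad s_0=\Lambda^{c_3}/k,\qquad s_1=\Lambda^{-c_3}.
\end{equation*}
The integers $c_1,c_2,c_3$ are absolute constants, chosen in this order, each sufficiently large. The exponents hidden in $\lesssim$ and $O^*$ do not depend on them. We may assume that $s_0<s_1$ and $D(\beta)\leq\Lambda$, since otherwise the theorem is immediate.

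Let $\omega_e=\beta_e(1-\beta_e)$ and $\Omega=\sum_e\omega_e$. Since $1-\beta_e\geq2/M$, the sum of $\omega_e$ at any vertex lies in $[2/M,1]$. Minimize
\begin{equation*}
\fl J(s,p)=D(p)+\frac{Ag}{s\Omega}+\Big(\frac12-\frac1\Lambda\Big)\ln\frac{s}{s_0},\qquad g=\sum_e(\beta_e-s\omega_e-p_e),
\end{equation*}
over $s_0\leq s\leq s_1$ and $0\leq p\leq\beta-s\omega$. All three terms are non-negative, and the minimum is at most $D(\beta-s_0\omega)\leq D(\beta)$. If it is attained at $s=s_1$, the theorem follows. We suppose that it is attained at $(s,p)$ with $s<s_1$, and derive a contradiction.

Every $\mu_u$ is at least $s/M$. So $p$ is the marginal vector of a monomer-dimer model on its support, and all notation now refers to this model. From $J\leq\Lambda$ we get $g\leq s\Omega\Lambda/A$, and hence
\begin{equation}
m\equiv\sum_u\mu_u=2s\Omega+2g\leq2s\Omega(1+\Lambda/A).\label{mass}
\end{equation}
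We may decrease any positive $p_e$. We may also increase $s$ while decreasing all positive $p_e$ at rates $\omega_e$, which does not increase $g/s$. By (\ref{dD}) and minimality,
\begin{equation}
\epsilon_e\leq\epsilon_*\equiv\frac{2A}{s\Omega},\qquad\sum_{e:\,p_e>0}\omega_e\epsilon_e\leq\frac{1+\epsilon_*}{s}\Big(\frac12-\frac1\Lambda\Big).\label{first}
\end{equation}
Put $\delta=\epsilon_*^{1/5}$. Taking $c_3$ large makes $\delta$ and $s$ smaller than any prescribed power of $1/T$. Also $\epsilon_*\geq1/k$.

Call a vertex good if $\mu_u\leq1/T$, and bad otherwise. The terms $s\omega_e$ contribute at most $s\leq1/(2T)$ to any $\mu_u$. Therefore
\begin{equation}
\#\{\mbox{bad vertices}\}\leq mT,\qquad\sum_{u\ {\rm bad}}\mu_u\leq4g\lesssim s\Omega/A.\label{bad}
\end{equation}
An edge at a good vertex has $\beta_e-1/T\leq p_e\leq\beta_e$. So $p_e\geq1/(2M)$, and
\begin{equation*}
\pi_e\equiv p_e(1-p_e)=(1+O^*(1/T))\,\omega_e.
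\end{equation*}
Call an edge live if both ends are good. For a live $e$, apply (\ref{same}) with $\epsilon_*^{1/2}$ in place of $\delta$, and then (\ref{eps}). This shows that all edges at good vertices are $\delta$-regular in $G^e$ as well as in $G$. Hence lemma \ref{harm} holds for $\psi_e$ at good vertices, with the coefficients $p_f,y_f$ of $G$ and with the source term divided by $1-p_e$.

\subsection{The non-backtracking walk}

Consider the following walk on directed live edges. After arriving at $u$ along $e$, it chooses another edge $f$ at $u$ with probability $p_f/(1-p_e)$. It is killed with the remaining probability, and also if $f$ is not live. Killed walks contribute zero to expectations. We write $e_t=(u_{t-1}\to u_t)$ for the successive edges.

Every good vertex has at least three edges, so each transition probability is at most $\theta=1-1/(2M)$. Consecutive edges therefore satisfy $y_ey_f\leq\theta^2$, and
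\begin{equation}
y_{e_{i+1}}y_{e_{i+2}}\cdots y_{e_{i+j}}\leq M\theta^{j-1}.\label{prod}
\end{equation}
Let $\tau$ be the first time $t\geq2$ with $u_t\in\{u_0,u_1\}$.

\begin{lemma}\label{walk}
For every live initial edge $e_1=e$,
\begin{eqnarray}
\Ex[\psi_e(e_t);\,\tau>t]\leq(1+O^*(\delta T^2))\,\epsilon_e\qquad(2\leq t\leq5T),\label{wa}\\
\Pb(\tau\leq5T)\lesssim\epsilon_*,\label{wb}\\
\Ex\,\kappa(u_0,u_t)\lesssim T^2\epsilon_*\qquad(\Lambda^2\leq t\leq5T).\label{wc}
\end{eqnarray}
\end{lemma}
\begin{proof}
Let $\tau_0\geq\tau$ be the time of the first return to $u_0$. Put $Y_1=\epsilon_e$ and $Y_t=\psi_e(e_t)$ for $2\leq t\leq\tau_0$, except that $Y_{\tau_0}=0$ if the return is along $e$ itself. Keep $Y$ constant after $\tau_0$. For $t<\tau_0$, subtracting (\ref{edge}) from (\ref{vertex}) at $u_t$ gives
\begin{equation*}
\Ex[Y_{t+1}\,|\,e_1,\ldots,e_t]\leq Y_t+O^*(\delta\psi_e(u_t)).
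\end{equation*}
For $t=1$ one uses $\psi_e(u_1)\leq(1-p_e)\epsilon_e$ instead of (\ref{edge}). By (\ref{step}),
\begin{equation*}
\psi_e(u_t)\leq(1+O^*(\delta))\,y_{e_t}\psi_e(u_{t-1})+Y_t\qquad(2\leq t<\tau_0).
\end{equation*}
With (\ref{prod}) this gives $\psi_e(u_t)\leq2M\sum_{i\leq t}Y_i$ for $t<\tau_0$. Induction on $t\leq5T$ now yields
\begin{equation}
\Ex Y_t\leq(1+O^*(\delta T^2))\epsilon_e,\qquad\Ex[\psi_e(u_t);\,\tau_0>t]\lesssim T\epsilon_*.\label{Y}
\end{equation}
Since $Y\geq0$, this proves (\ref{wa}).

If the first return to $u_0$ is not along $e$, the source term in (\ref{vertex}), combined with (\ref{edge}), gives $Y_{\tau_0}\geq1/2$. By (\ref{Y}), such a return occurs by time $5T$ with probability at most $4\epsilon_*$. A first return along $e$ requires an earlier return to $u_1$. At its first return to $u_1$ the walk either takes $e$, with probability at most $\theta$, or must leave and return to $u_1$ again. Let $q_t$ be the maximum of $\Pb(\tau_0\leq t)$ over live initial edges. We have shown that
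\begin{equation*}
q_t\leq4\epsilon_*+q_{t-1}(\theta+q_{t-1}).
\end{equation*}
By induction $q_t\leq16M\epsilon_*$. Since $\Pb(\tau\leq t)\leq2q_t$, this proves (\ref{wb}).

Finally, (\ref{step}) and (\ref{psi}) give, for every $b$,
\begin{equation*}
\kappa(u_{i-1},b)\leq(1+O^*(\delta))\,y_{e_i}\kappa(u_i,b)+\psi_{e_i}(b).
\end{equation*}
Iterating with $b=u_t$ we obtain $\kappa(u_0,u_t)\leq2M\theta^{t-1}+2M\sum_{i\leq t}\psi_{e_i}(u_t)$. Apply (\ref{Y}) and (\ref{wb}) to the walk started at $e_i$, using $\psi_{e_i}\lesssim1$ when it returns. This gives $\Ex\,\psi_{e_i}(u_t)\lesssim T\epsilon_*$. For $t\geq\Lambda^2$ we have $\theta^{t-1}\leq1/k\leq\epsilon_*$, and (\ref{wc}) follows.
\end{proof}

\subsection{Two estimates of one energy}

By (\ref{wa}), $\epsilon_e$ dominates the correlation between the ends of a long walk. We now bound this correlation from below by Cauchy--Schwarz. The argument is in the spirit of the Moore bound \cite{AHL}, with $\kappa$ as the inner product.

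By proposition \ref{corr}(b) there are vectors $\xi_a$, $a\in L$, with $\ip{\xi_a}{\xi_b}=\kappa(a,b)$. At a good vertex $v\in R$, with edges $f=(v\to u_f)$, define vectors $F(f)$ by the linear system
\begin{equation}
\xi_{u_f}=(1-y_f)F(f)+y_fF_v,\qquad F_v\equiv\sum_{f\ni v}p_fF(f).\label{system}
\end{equation}
This system has an inverse with entries $O^*(1)$. To see this, let $p_0$ be the largest marginal at $v$. Every other edge has $1-2p_f\geq1/(2M)$, so its equation expresses $F(f)$ through $F_v$. The definition of $F_v$ then does the same for the largest edge. In the remaining equation, the coefficient of $F_v$ multiplied by $p_0(1-p_0)$ is
\begin{equation*}
(1-p_0)^2+(1-2p_0)\sum_{f\neq0}\frac{p_f^2}{1-2p_f}.
\end{equation*}
This is at least $1/4$ if $p_0\leq1/2$. Otherwise $2p_0-1\leq1-2p_f$, and it is at least $(1-p_0)^2-\sum_{f\neq0}p_f^2\geq1/(2M^2)$.

So $F(f)$ is a combination of the vectors $\xi_a$ at the neighbours of $v$, with coefficients $O^*(1)$. These coefficients sum to $1+O^*(1/T)$, because the system maps the constant $1$ to $1-y_f\mu_v$.

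By (\ref{step}) and (\ref{vertex}), the fluxes of $\phi_a$ satisfy the scalar version of (\ref{system}) up to $O^*(\delta\kappa(a,v))$. Hence, for $a\in L$,
\begin{equation}
\fl\ip{\xi_a}{F(f)}=\phi_a(f)+O^*(\delta\kappa(a,v)),\qquad\ip{\xi_a}{F_v}=(1+O^*(\delta))\,\kappa(a,v).\label{one}
\end{equation}
Let $e=(u_0\to u_1)$ be live with $u_0\in L$, and let $\bar e$ be its reverse. By (\ref{one}) and (\ref{psi}), $\ip{F(\bar e)}{\xi_a}=\psi_e(a)+O^*(\delta\kappa(u_0,a))$. If $v\neq u_1$, the fluxes of $\psi_e$ also satisfy (\ref{system}) approximately, and so
\begin{equation}
\ip{F(\bar e)}{F(f)}=\psi_e(f)+O^*(\delta\kappa(u_0,v)).\label{two}
\end{equation}
In all cases $|\ip{F(\bar e)}{F(f)}|\lesssim\kappa(u_0,v)\lesssim1$, by (\ref{Harnack}).

For a live edge $e$ put $F_t(e)=\Ex F(e_{t+1})$, for the walk with $e_1=e$. Here $e$ points from $R$ to $L$ if $t$ is even, and from $L$ to $R$ if $t$ is odd. On edges that are not live put $F_t=0$. Define
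\begin{equation*}
{\cal E}_t=\sum_e\pi_e\|F_t(e)\|^2,\qquad Q_t=\sum_u\sum_{f\neq f'}p_fp_{f'}\ip{F_t(f)}{F_t(f')},
\end{equation*}
where $u$ runs over the appropriate side and $(f,f')$ over ordered pairs of edges leaving $u$.

{\bf Upper bound.}
At a good vertex consider the operator $(\Pi x)_f=\sum_{f'\neq f}p_{f'}x_{f'}/(1-p_f)$. It is substochastic and self-adjoint for the weights $\pi_f$. Since the degree is at least three,
\begin{equation*}
\sum_f\pi_fx_f(x+\Pi x)_f\geq\sum_{f<f'}p_fp_{f'}(x_f+x_{f'})^2\geq\frac1{4M^2}\sum_fx_f^2.
\end{equation*}
Its eigenvalues therefore lie in $[-1+1/(4M^2),1]$, and on this interval $(1+4M^2)\lambda^2\leq\lambda+4M^2$. The vectors $F_{t+1}$ arise from $F_t$ by applying $\Pi$, reversing the edges, and discarding those that are not live. Thus ${\cal E}_{t+1}\leq{\cal E}_t\leq{\cal E}_0\lesssim k$, and
\begin{equation}
(1+4M^2)\,{\cal E}_{t+1}\leq Q_t+4M^2{\cal E}_t.\label{rec}
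\end{equation}

The walk is reversible, since $\pi_e\,p_f/(1-p_e)=p_ep_f$. Joining the two walks in $Q_t$ gives
\begin{equation*}
Q_t=\sum_e\pi_e\,\Ex\ip{F(\bar e)}{F(e_\ell)},\qquad\ell=2t+2,
\end{equation*}
where $e=e_1$ runs over the live edges from $L$ to $R$. For $\Lambda^2\leq t\leq2T$ we split each expectation into three parts.
\begin{itemize}
\item The part with $\tau>\ell$ is at most $\epsilon_e+O^*(\delta T^2\epsilon_*)$, by (\ref{two}), (\ref{wa}) and (\ref{wc}).
\item The part with $\tau\leq\ell-\Lambda^2$ is $O^*(T^2\epsilon_*^2)$. This follows from (\ref{wb}), and from (\ref{wc}) applied to the walk leaving $u_\tau$.
\item The remaining part is $O^*(\Pb(\ell-\Lambda^2<\tau\leq\ell))$. Its sum over $t$ is $O^*(\epsilon_*)$, by (\ref{wb}).
\end{itemize}
Consequently $Q_t\leq\sum_{e\ {\rm live}}\pi_e\epsilon_e+R_t$, where $R_t\geq0$ and $\sum_tR_t\lesssim\Omega\epsilon_*=2A/s$.

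Iterate (\ref{rec}) from time $\Lambda^2$ and average over $T<t\leq2T$. The initial term is damped by a factor smaller than $1/k$, and the $R_t$ contribute $O^*(A/(sT))$. By (\ref{first}), some $t\leq2T$ satisfies
\begin{equation}
s\,{\cal E}_t\leq\frac12-\frac1\Lambda+O^*(A/T).\label{upper}
\end{equation}

{\bf Lower bound.}
Define
\begin{equation*}
\Xi=\sum_{a\in L}\mu_a\xi_a+\sum_{v\in R\ {\rm good}}\mu_vF_v,\qquad\chi(u)=\sum_{v\in R\ {\rm bad}}\mu_v\kappa(u,v).
\end{equation*}
By proposition \ref{corr}(a) and (\ref{one}), $\ip{\xi_a}{\Xi}=1-\chi(a)+O^*(\delta)$. Hence, for an edge $f$ leaving a good $v\in R$,
\begin{equation}
\ip{F(f)}{\Xi}=1+O^*(1/T+\chi(v)).\label{test}
\end{equation}
Proposition \ref{corr}(a) and (\ref{bad}) give $\sum_u\mu_u\chi(u)\lesssim s\Omega/A$. As $\mu_u\geq s/M$, also $\sum_u\chi(u)\lesssim\Omega/A$. Expanding one factor of $\ip{\Xi}{\Xi}$ and using (\ref{mass}), we obtain
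\begin{equation*}
\|\Xi\|^2\leq2s\Omega\,(1+O^*(1/A)).
\end{equation*}

Let $\bar F=\sum_e\pi_eF_t(e)$. The measure $\pi$ is sub-invariant for the walk, so $\bar F=\sum_f\pi'_fF(f)$ with $0\leq\pi'_f\leq\pi_f$. By (\ref{bad}), the edges that are not live have total marginal at most $mT$, and each step kills mass at most $m+mT$. Since $mT^2\lesssim\Omega/T$, it follows that $\sum_f\pi'_f=\Omega(1+O^*(1/T))$. Now (\ref{test}) gives $\ip{\bar F}{\Xi}=\Omega(1+O^*(1/A))$. On the other hand $\|\bar F\|^2\leq\Omega(1+O^*(1/T))\,{\cal E}_t$. By Cauchy--Schwarz,
\begin{equation*}
s\,{\cal E}_t\geq\frac12-O^*(1/A).
\end{equation*}
This contradicts (\ref{upper}) when $c_1$ and $c_2-c_1$ are large. Theorem \ref{core} is proved. \hfill$\square$

\section{From Branching Graphs to Arbitrary Beliefs}\label{sec:reduce}

The reduction has two steps. In subsection \ref{sub:round} we round the beliefs, so that only some vertices need to branch. In subsection \ref{sub:max} we show that a worst case for theorem \ref{main} has many such vertices.

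\subsection{Rounding by graph covers}\label{sub:round}

Put $\eta=10^{-3}$, and call a vertex thick if it has three edges with $\beta_e\geq\eta$.

\begin{proposition}\label{thick}
If a perfect fractional matching $\beta$ has $n\geq3$ thick vertices, then $D(\beta)\geq\half\ln n-C\ln\ln n-C$.
\end{proposition}
\begin{proof}
Restrict $G$ to the support of $\beta$ and put $M=\lceil\ln n\rceil+1$. Let $\gamma$ be a non-negative integer edge vector with all vertex sums equal to $j$. Let $K_j(\gamma)$ count the ordered $j$-tuples of perfect matchings with sum $\gamma$, and put
\begin{equation*}
W_j(\gamma)=\prod_u\frac{j!}{\prod_{e\ni u}\gamma_e!}\prod_e{j\choose\gamma_e}^{-1}.
\end{equation*}
The numbers $W_j$ come from Vontobel's description of covers \cite{Von}. Their recursive comparison with $K_j$ is due to Huang, Kashyap and Vontobel \cite{HKV}. We need a version that keeps the entropy gap at each step.

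{\it A chain of roundings.}
Starting from $\gamma^M$, put $\gamma^{j-1}=\gamma^j-\sigma$, where $\sigma$ is a perfect matching drawn from the maximum-entropy law with marginals $x=\gamma^j/j$. Direct cancellation gives
\begin{equation*}
W_{j-1}(\gamma^j-\sigma)/W_j(\gamma^j)=\prod_{e\in\sigma}x_e\prod_{e\notin\sigma}(1-x_e)^{-1}.
\end{equation*}
The expected logarithm of this ratio is $-S(x)$. Also $K_j(\gamma^j)=\sum_\sigma K_{j-1}(\gamma^j-\sigma)$, so $\ln K_j(\gamma^j)\geq H(x)+\Ex\ln K_{j-1}(\gamma^j-\sigma)$. By induction,
\begin{equation}
\ln K_M(\gamma^M)\geq\ln W_M(\gamma^M)+\sum_{j=1}^M\Ex[D(\gamma^j/j)\,|\,\gamma^M].\label{chain}
\end{equation}

{\it The initial law.}
The sum $\sum_\gamma W_M(\gamma)w^\gamma$ is the expected weighted number of perfect matchings in a uniformly random $M$-cover of $G$. Indeed, the first product in $W_M$ assigns an edge to each lifted vertex, and the second is the probability that these assignments agree. Apply $D\geq0$ and (\ref{Gibbs}) on each cover, with $\beta$ lifted. This shows that the logarithm of the sum is at least $MS(\beta)+M\sum_e\beta_e\ln w_e$.

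The point $M\beta$ lies in the relative interior of the convex hull of the vectors $\gamma$. So we can choose $w>0$ for which the law $\nu(\gamma)\propto W_M(\gamma)w^\gamma$ has mean $M\beta$. Then
\begin{equation*}
{\rm Ent}(\nu)+\Ex_\nu\ln W_M\geq MS(\beta),
\end{equation*}
where ${\rm Ent}$ is the Shannon entropy. Draw $\gamma^M$ from $\nu$ and decompose it uniformly into $M$ perfect matchings. By symmetry each of them has marginals $\beta$, so subadditivity gives $MH(\beta)\geq{\rm Ent}(\nu)+\Ex_\nu\ln K_M$. With (\ref{chain}) we conclude that
\begin{equation}
M\,D(\beta)\geq\sum_{j=1}^M\Ex\,D(\gamma^j/j).\label{average}
\end{equation}

{\it Thick vertices survive.}
We claim that each $\gamma^M_e$ has a log-concave law. The polynomial
\begin{equation*}
\prod_{u\in L}\Big(\sum_{f\ni u}w_fx_f\Big)^M\prod_{v\in R}\Big(\prod_{f\ni v}z_f\sum_{f\ni v}z_f^{-1}\Big)^M
\end{equation*}
is homogeneous and stable. For every $f\neq e$ apply the linear map $x_f^iz_f^l\mapsto{\bf 1}[i+l=M]/{M\choose i}$. Its symbol in these two variables is $(X_f+Z_f)^M$, so it preserves stability. The result is a stable form $\sum_ih_ix_e^iz_e^{M-i}$, and $\Pb(\gamma^M_e=i)$ is proportional to $h_i/{M\choose i}$. By Newton's inequalities this sequence is log-concave, and it has no internal zeros.

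A log-concave law has non-decreasing hazard rate. Hence $\Ex(\gamma^M_e-i)^+\leq1/\Pb(\gamma^M_e=i)$, and so $\Pb(\gamma^M_e=i)\leq2/(M\beta_e)$ for $i\leq M\beta_e/2$. At any one vertex the chain removes units uniformly without replacement. Therefore
\begin{equation*}
\Pb(\gamma^j_e=0)\leq\Ex(1-j/M)^{\gamma^M_e}\leq\frac2{j\beta_e}+\rme^{-j\beta_e/2}\leq\frac4{j\beta_e}.
\end{equation*}
By Markov's inequality, with probability at least $1-24/(j\eta)$, at least $n/2$ vertices have degree at least three in the support of $\gamma^j$.

On this event apply proposition \ref{contract} to the support of $\gamma^j/j$ as long as possible. Discard the components consisting of a single or a double edge, which cannot increase $D$. These operations preserve $\sum_u(\deg u-2)^+$. The remaining graph has all weights at least $1/M$ and all degrees between $3$ and $M$, so it has $k\geq n/(4M)$ vertices on each side. Theorem \ref{core} gives $D(\gamma^j/j)\geq\half\ln n-C\ln M$.

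Off the event we use $D\geq0$. The failure probabilities sum to $O(\ln M)$, and $M\geq\ln n$. So (\ref{average}) gives $D(\beta)\geq\half\ln n-C\ln M$.
\end{proof}

\subsection{A maximum principle}\label{sub:max}

\begin{proof}[Proof of theorem \ref{main}:]
By applying proposition \ref{contract} in reverse, we may assume that all degrees are at most three. For a vertex of degree three with beliefs $t=(t_1,t_2,t_3)$ put
\begin{equation*}
h(t)=t_1t_2t_3\,(\sqrt{t_1}+\sqrt{t_2}+\sqrt{t_3}),
\end{equation*}
and let $f(\beta)$ be the sum of $h$ over these vertices. Since $B=3\sum t_1t_2t_3$, we have $B/3\leq f\leq B$. Let $\Phi(f)=\half\ln(f+f_0)-C_1\ln\ln(f+f_0)$, where $C_1$ is the constant of proposition \ref{thick}. Choose the constant $f_0$ so large that $0<\Phi'\leq1/f$ and $-1/f^2\leq\Phi''\leq0$.

Let $\beta$ minimize $D-\Phi(f)$ over the perfect fractional matchings of $G$. It suffices to bound this minimum from below by an absolute constant. As $D\geq0$, we may assume that $f=f(\beta)$ exceeds a large constant. We shall show that $\beta$ has at least $f/2$ thick vertices. Proposition \ref{thick} then completes the proof.

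Delete the edges of weight $0$, and the edges of weight $1$ with their ends. Let the remaining graph have $n_V$ vertices, $n_E$ edges and $n_C\geq1$ components. Then $\beta$ is relatively interior to a face with tangent space
\begin{equation*}
{\cal V}=\Big\{x:\ \sum_{e\ni u}x_e=0\ \ \forall u\Big\},\qquad\dim{\cal V}=n_E-n_V+n_C.
\end{equation*}
All forms below are restricted to ${\cal V}$. We have $\nabla^2H=-\Sigma^{-1}$, where $\Sigma$ is the covariance of the edge indicators under the maximum-entropy law. For edges $e,e'$ at a common vertex, $\Sigma_{ee'}=\beta_e{\bf 1}[e=e']-\beta_e\beta_{e'}$. The form ${\cal K}=-\nabla^2S$ is
\begin{equation*}
{\cal K}(x)=\sum_e\frac{1-2\beta_e}{\beta_e(1-\beta_e)}\,x_e^2.
\end{equation*}
Consequently
\begin{equation}
\Tr({\cal K}\Sigma)=\sum_e(1-2\beta_e)=n_E-n_V=\dim{\cal V}-n_C.\label{trace}
\end{equation}

Write $2{\cal K}$ as a sum over the vertices. A vertex of degree two contributes zero. At a vertex of degree three put $\zeta_i=x_i/t_i$, so that $\sum_it_i\zeta_i=0$. Its contribution is
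\begin{equation*}
\sum_{i=1}^3\frac{t_i(1-2t_i)}{1-t_i}\zeta_i^2=t_1t_2t_3\sum_{i<j}\frac{(\zeta_i-\zeta_j)^2}{t_i+t_j}\geq t_1t_2t_3\max_i\zeta_i^2.
\end{equation*}
Since $h$ is a sum of three monomials, each at most $t_1t_2t_3$, it follows that
\begin{equation}
|\nabla^2f(x,x)|\leq C{\cal K}(x),\qquad(\nabla f\cdot x)^2\leq Cf\,{\cal K}(x).\label{local}
\end{equation}
In particular ${\cal K}'={\cal K}-\nabla^2(\Phi\circ f)$ lies between ${\cal K}/2$ and $2{\cal K}$.

At the minimum ${\cal K}'\succeq\Sigma^{-1}$, so every eigenvalue of ${\cal K}'\Sigma$ is at least one. Put $\Delta=\Tr({\cal K}'\Sigma)-\dim{\cal V}\geq0$. Every eigenvalue is then at most $1+\Delta$, and so $\Sigma\preceq2(1+\Delta){\cal K}^{-1}$. By (\ref{local}), $\nabla f\cdot\Sigma\nabla f\leq C(1+\Delta)f$. Substituting this and (\ref{trace}) in the definition of $\Delta$ gives
\begin{equation*}
1+\Delta\leq-\Phi'(f)\Tr(\Sigma\nabla^2f)+C(1+\Delta)/f.
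\end{equation*}
Since $f$ is large, we conclude that $\Tr(\Sigma\nabla^2f)<0$.

This trace involves only covariances at a common vertex. A vertex of degree three contributes
\begin{equation*}
\fl\sum_{i,j}(t_i{\bf 1}[i=j]-t_it_j)\,\partial_i\partial_jh=t_1t_2t_3\sum_{i=1}^3\Big(\frac{3}{4\sqrt{t_i}}-\frac{35}{4}\sqrt{t_i}\Big).
\end{equation*}
This is always at least $-1$, and it is at least $t_1t_2t_3$ if $\min_it_i<\eta$. Let $n$ be the number of thick vertices. The sum of $t_1t_2t_3$ over the other vertices is then less than $n$. Hence $f\leq\sqrt3\,(n+n/27)\leq2n$, as required.
\end{proof}

\section{Path Forward}\label{sec:path}

Theorem \ref{main} determines the smallest possible loop series at a given branching number up to a power of $\ln B$. Several questions remain.
(1) The best power of the logarithm is not determined here. Our constant $C$ is large, mainly because the rounding in subsection \ref{sub:round} uses denominators of order $\ln B$. A natural guess for the true order is $\sqrt{B/\ln B}$.
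(2) Lemma \ref{walk} suggests that, when all $\epsilon_e$ are small, they are given by closed non-backtracking walks. A two-sided version would relate $z_{LS}$ quantitatively to the Ihara zeta function used in \cite{WC}.
(3) The identity (\ref{WC}) extends to non-bipartite graphs, but the signs in (\ref{HL}) are then mixed. Our proof does not cover that case.

\end{document}
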